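\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}

\title{A short proof of Whitney's 2-isomorphism theorem for graphings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borbényi, Terlov and Tóth extended Whitney's rigidity theorem and his $2$-isomorphism theorem to graphings. We give a short, self-contained proof of both extensions in full generality. A Burton--Keane count shows that a weak isomorphism preserves a natural space of finite cuts. A combinatorial lemma then takes a vertex whose star is not mapped to a star and finds a Whitney twist that improves it. Rigidity follows because a weakly $3$-connected graph admits no such twist. The classification follows by repeating the twist. The proof uses no forest covers, no minors of graphings and no Tutte decomposition, and it does not assume Whitney's finite theorem.
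\end{abstract}

\section{Introduction and main results}

Graphings are measure-preserving, locally finite Borel graphs. They arise as limits of sparse graphs and from group actions, and one may ask which theorems about finite graphs have counterparts for them. Borbényi, Terlov and Tóth \cite{BTT} found the counterparts of Whitney's theorems on cycle-preserving maps. The purpose of this paper is to give a simpler proof of their two main theorems.

\subsection{Whitney's theorems and weak isomorphisms}

Whitney \cite{Whi} showed that an edge bijection between finite graphs that preserves cycles can be produced by splitting and joining at cut vertices and twisting at cut pairs. In particular, it comes from an isomorphism if one of the graphs is $3$-connected. For graphings a second invariant is needed. A Borel edge set is \textbf{hyperfinite} if one can make all its components finite by deleting edge sets of arbitrarily small measure.

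\emph{As in \cite{BTT}, graphings have finite vertex and edge measure and no isolated vertices, and null sets are ignored.}

\begin{defn}[\cite{BTT}]
A \textbf{weak isomorphism} from a graphing $\cG$ to a graphing $\cH$ is a Borel bijection $\varphi:E(\cG)\to E(\cH)$ such that $\varphi$ and $\varphi^{-1}$ preserve edge measure, cycles and hyperfinite sets.
\end{defn}

An \textbf{isomorphism of graphings} is a graph isomorphism that is Borel and preserves vertex measure. An infinite connected graph is \textbf{weakly $k$-connected} if no set of fewer than $k$ vertices cuts off a finite component. It is \textbf{strongly $k$-connected} if no such set disconnects it.

\subsection{Measurable Whitney rigidity}

\begin{thm}[Measurable Whitney rigidity]\label{thm:rigid}
Suppose that all components of a graphing $\cG$ are infinite and weakly $3$-connected, and that the two-ended ones are strongly $3$-connected. Then every weak isomorphism from $\cG$ to a graphing $\cH$ is induced by an isomorphism of graphings.
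\end{thm}

Almost every infinite component of a graphing has one, two or infinitely many ends \cite{Ada}. So this is \cite[Theorem 1.3]{BTT}, and it contains the infinitely-ended case \cite[Theorem 1.2]{BTT}.

\subsection{Classification by measurable Whitney operations}

There are six measurable Whitney operations: splits, joins and twists, each in a finite and a $2$-ended version. We recall them in Subsection~\ref{sec:ops}. A sequence of operations is \textbf{locally finite} if almost every vertex takes part in only finitely many of them. Operations \textbf{implement} $\varphi$ if their natural edge bijections, followed by an isomorphism of graphings, compose to $\varphi$. The following is \cite[Theorem 1.4]{BTT}.

\begin{thm}[Measurable Whitney $2$-isomorphism theorem]\label{thm:class}
Every weak isomorphism between two graphings is implemented by a finite composition of locally finite sequences of Whitney operations.
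\end{thm}

\subsection{Relation to previous work}

The proof of rigidity in \cite{BTT} covers the endpoints of two-edge paths by cycles or by infinitely-ended leafless forests, which are built from free minimal spanning forests. The classification there also needs a decomposition into ``bananas'', a theory of minors of graphings, Whitney's finite theorem, its infinite version by Thomassen \cite{Tho}, and the infinite Tutte decomposition of Droms, Servatius and Servatius \cite{DSS}. None of these is used here. We do not treat the other results of \cite{BTT}, on maps that preserve only hyperfiniteness and on finite graph sequences.

We keep three ideas from \cite{BTT} and prove what we need of each. The first is to work with Lovász's rank function \cite{Lov}, which weak isomorphisms preserve by \cite[Lemma 1.6]{BTT} and \cite{BBLT}. The second is that trifurcations prevent sparse deletions from creating finite components \cite[Lemmas 2.2 and 3.3]{BTT}. The third is the preliminary splitting at cut vertices.

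Our count of trifurcations is that of Burton and Keane \cite{BK}. Cycles and double rays are the circuits of the algebraic cycle matroid of Higgs \cite{Hig}. Its dual is described by Bruhn and Diestel \cite{BD} in terms of the cuts that we call small. Recognizing stars by what remains when a cut is deleted, and gluing along virtual edges, are classical devices from the work of Tutte \cite{Tut65,Tut66}. Short proofs of Whitney's finite theorem were given by Truemper \cite{Tru} and Wagner \cite{Wag}. The steps that are new relative to \cite{BTT} are Proposition~\ref{prop:cocycles}, Lemma~\ref{lem:twist}, Proposition~\ref{prop:match} and the use of walls in two-ended components.

\subsection{Proof ideas}

\noindent\textbf{Rigidity.}
We follow cuts instead of cycles. Deleting a sparse family of finite edge sets lowers the rank when it creates new finite components. Apart from a two-ended exception, this lets us recognize the boundaries of finite vertex sets. So the star of a vertex $x$ of $\cG$ is the boundary of a finite set $\Phi(x)$ in $\cH$. If $|\Phi(x)|>1$, then following a single ray produces a vertex $z$ such that $\{x,z\}$ cuts off a finite set.

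\medskip\noindent\textbf{Classification.}
Twisting that finite set makes $\Phi(x)$ smaller, and it does not disturb any vertex whose star is already correct. This gives termination and local finiteness. The exceptional two-ended components can be cut into finite pieces, to which the same lemma applies.

\subsection*{Organization}
Section~\ref{sec:prelim} contains standard facts. Section~\ref{sec:rigid} proves Theorem~\ref{thm:rigid}. Section~\ref{sec:tools} iterates the twist in a single graph, and Section~\ref{sec:class} does so measurably and proves Theorem~\ref{thm:class}.

\section{Preliminaries}\label{sec:prelim}

Graphs are locally finite and loopless. Parallel edges are allowed only in Subsections~\ref{sec:stars} and~\ref{sec:finite} and in the torsos of Subsection~\ref{sec:walls}. For a vertex set $A$, the set of edges with exactly one endpoint in $A$ is denoted by $\delta(A)$. The other endpoints of these edges are the \emph{neighbors} of $A$. The \emph{star} of a vertex $x$ is $\delta(x)$. Sums of sets are symmetric differences.

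By \emph{$2$-connected} we mean connected and without a cut vertex. A \emph{block} is a maximal set of edges any two of which lie on a common cycle. A graph without isolated vertices is $2$-connected exactly when it has one block. Two paths with the same endpoints use edges from the same blocks.

\subsection{Graphings and the rank function}

A \emph{graphing} is a simple, locally finite Borel graph on a standard Borel space $(V,\mu)$ that satisfies the mass transport principle:
\[
\int\sum_y f(x,y)\,d\mu(x)=\int\sum_y f(y,x)\,d\mu(x)
\]
for Borel $f\ge0$ supported on pairs in a common component. Its edge measure is $\eta(F)=\frac12\int\deg_F\,d\mu$. By mass transport,
\begin{equation}\label{eq:measure}
\mu(X)=\int_E\ \sum_{v\in e\cap X}\frac1{\deg v}\ d\eta(e)\qquad\text{for Borel }X\subseteq V.
\end{equation}

We identify edges by the given weak isomorphism, so that $\cG$ and $\cH$ have a common edge space $(E,\eta)$. Let $L$ be the locally finite graph on $E$ that joins two edges when they share an endpoint in $\cG$ or in $\cH$. The $L$-components meeting a null set form a null set, which we may discard. In particular, $\cG$ and $\cH$ have exactly the same cycles. All our choices are made from countable sets given by Borel conditions, so they can be made in a Borel way by the Lusin--Novikov theorem.

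\begin{obs}\label{obs:iso}
If the identity on $E$ is induced by a graph isomorphism on each component, then it is induced by an isomorphism of graphings.
\end{obs}

Indeed, the vertex map is determined by the stars, up to a choice on single-edge components. So it is Borel, and it preserves measure by \eqref{eq:measure}.

We use two results of Kechris, Solecki and Todorcevic \cite{KST}. A locally finite Borel graph has a proper Borel coloring with countably many colors, and three colors suffice if all degrees are at most two.

\begin{lem}\label{lem:color}
Assign to each member of a Borel family, in a Borel and finite-to-one way, a \emph{support}: a nonempty finite subset of a component of a locally finite Borel graph. Then the family splits into countably many Borel classes, each with pairwise disjoint supports. Moreover, some Borel subfamily with disjoint supports has a member in every component that contains a support.
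\end{lem}
\begin{proof}
Split the family by the diameter of the support. On each part the intersection graph of the supports is locally finite, so it can be colored. For the last assertion, keep in each component the first class that occurs there.
\end{proof}

\begin{lem}\label{lem:cells}
Fix a Borel family of disjoint finite connected vertex sets in a graphing. Almost every component $K$ that contains a member can be partitioned, in a Borel way, into finite connected cells containing one member each. Consequently, for every finite edge set $D$, each infinite component of $K-D$ contains infinitely many members.
\end{lem}
\begin{proof}
Let each vertex outside the members point to a neighbor that is closer to their union. Following the pointers defines connected cells. Send unit mass from each vertex to a chosen vertex of the member in its cell. The total mass is finite, so almost every cell is finite. Only finitely many cells contain an endpoint of an edge in $D$, which gives the last assertion.
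\end{proof}

The \emph{rank} of a Borel edge set $F$ is
\[
\rho_\cG(F)=\int\Bigl(1-\frac1{|[x]_F|}\Bigr)\,d\mu(x),
\]
where $[x]_F$ is the component of $x$ in $(V,F)$.

\begin{lem}\label{lem:rank}
Weakly isomorphic graphings satisfy $\rho_\cG=\rho_\cH$.
\end{lem}
\begin{proof}
A forest $T$ with finite components has $\rho(T)=\eta(T)$ by mass transport. Fix $F$ and $n$. Apply Lemmas~\ref{lem:color} and~\ref{lem:cells} to the connected $n$-vertex sets of $(V(\cG),F)$. This divides every component with at least $n$ vertices into finite cells with at least $n$ vertices. Spanning trees of the cells and of the smaller components form a forest $T\subseteq F$ with finite components and $\eta(T)\ge\rho_\cG(F)-\mu(V(\cG))/n$.

In $\cH$ the set $T$ is a hyperfinite forest. So it contains forests with finite components and measure arbitrarily close to $\eta(T)$, whence $\rho_\cH(F)\ge\eta(T)$. Letting $n\to\infty$ gives $\rho_\cH\ge\rho_\cG$, and the situation is symmetric.
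\end{proof}

\subsection{Trifurcations}

A \emph{trifurcation} of a connected graph is a finite connected vertex set whose removal leaves at least three infinite components. One exists exactly when the graph has at least three ends.

\begin{lem}\label{lem:tri}\leavevmode
\begin{enumerate}
\item[(a)] For almost every component $K$ of a graphing that has at least three ends, and every finite edge set $D$, each infinite component of $K-D$ contains infinitely many disjoint trifurcations of $K$.
\item[(b)] A finite connected vertex set $A$ that contains $t\ge1$ disjoint trifurcations has at least $t+2$ neighbors.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) follows from Lemmas~\ref{lem:color} and~\ref{lem:cells}. For (b), contract each of the trifurcations to a vertex and take a spanning tree of what $A$ becomes. Attach each neighbor of $A$ as a leaf, and pass to the smallest subtree containing these leaves. Every infinite component left by a trifurcation contains a neighbor of $A$. So each trifurcation separates three of the leaves from one another, and it is a vertex of degree at least three in the subtree. A tree with $t$ such vertices has at least $t+2$ leaves.
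\end{proof}

\subsection{Cuts and cocycles}

A \emph{cut} of a connected graph $G$ is a set $\delta(A)$. It is \emph{small} if $A$ can be chosen finite. If $G$ is infinite, then $\delta$ is a linear bijection from finite vertex sets to small cuts. We use three elementary facts.
\begin{enumerate}
\item[(C1)] A finite edge set is a cut if and only if it meets every cycle in an even number of edges.
\item[(C2)] A finite cut is small if and only if it meets every double ray in an even number of edges. (If $A$ and its complement are infinite, some double ray has a tail in each.)
\item[(C3)] If $G-x$ is connected, then $\delta(x)$ is a minimal nonempty cut. If $G-x$ has no finite component, then $\delta(x)$ is a minimal nonempty small cut. (If $\delta(A)\subseteq\delta(x)$, then $A\setminus\{x\}$ is a union of components of $G-x$.)
\end{enumerate}

\begin{defn}
The \textbf{circuits} of a graphing are its cycles, together with the double rays in its components with at least three ends. A \textbf{cocycle} is a finite edge set that meets every circuit in an even number of edges.
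\end{defn}

By (C1) and (C2), the cocycles in a component with at least three ends are its small cuts. In any other component they are all its finite cuts. Cocycles are closed under sums. So each is a disjoint union of minimal nonempty cocycles, and each of those lies in one component.

\section{Cocycles and measurable rigidity}\label{sec:rigid}

\subsection{Weak isomorphisms preserve cocycles}

The next proposition is the only place where we use the rank, and hence hyperfiniteness.

\begin{prop}\label{prop:cocycles}
Outside a null set, weakly isomorphic graphings $\cG$ and $\cH$ have the same cocycles.
\end{prop}
\begin{proof}
Call a minimal nonempty cocycle $D$ of $\cG$ \emph{bad} if it contains no nonempty cocycle of $\cH$. It suffices to show that the union of the bad sets is null. Then, by symmetry, the minimal nonempty cocycles agree.

Let $D$ be bad, and let $u,v$ be the endpoints in $\cH$ of one of its edges. If $u$ and $v$ are joined in $\cH-D$, choose a path joining them there. If not, the boundaries of their components in $\cH-D$ are nonempty subsets of $D$, so they are not cocycles. Hence both components are infinite and lie in a component of $\cH$ with at least three ends. By Lemma~\ref{lem:tri}(a), we can choose in each of them a finite connected subgraph containing $u$, respectively $v$, and $|D|$ disjoint trifurcations. Let $W_D$ be the union of the subgraphs chosen for all edges of $D$.

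Suppose that the union of the bad sets is not null. Lemma~\ref{lem:color}, applied in $L$, gives a Borel family $\cD$ of bad sets whose union $Z$ has positive measure and for which the subgraphs $D\cup W_D$ of $\cH$ are vertex-disjoint. In particular, every $W_D$ avoids $Z$. We show that deleting $Z$ lowers $\rho_\cG$ but not $\rho_\cH$, which contradicts Lemma~\ref{lem:rank}.

\emph{The rank in $\cH$.} Suppose that $A$ is a finite component of $\cH-Z$ with $\delta_\cH(A)\neq\emptyset$. If $D\in\cD$ contains an edge leaving $A$, then the endpoints of that edge are not joined in $W_D$. So $A$ contains $|D|$ disjoint trifurcations from $W_D$. Summing over such $D$, we find at least $|\delta_\cH(A)|$ disjoint trifurcations in $A$, contrary to Lemma~\ref{lem:tri}(b). Thus deleting $Z$ creates no new finite component, and $\rho_\cH(E\setminus Z)=\rho_\cH(E)$.

\emph{The rank in $\cG$.} Let $K$ be a component of $\cG$ containing some $D\in\cD$. If $D$ is small, deleting it creates a new finite component. Otherwise $K$ has two ends and $D=\delta_\cG(A)$ separates them. By Lemma~\ref{lem:cells}, almost every such $K$ contains a second member $D'=\delta_\cG(A')$ of $\cD$ that separates its ends. Choose $A$ and $A'$ to contain the same end. Then $A+A'$ is finite and has boundary $D\cup D'$. So deleting $Z$ creates a new finite component in almost every component that meets $Z$, and $\rho_\cG(E\setminus Z)<\rho_\cG(E)$.
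\end{proof}

\subsection{Reduced graphings}\label{sec:reduced}

A graphing is \textbf{reduced} if its components with at most two ends are $2$-connected and its other components are weakly $2$-connected. We associate a reduced graphing $\cG'$ with every graphing $\cG$.

Choose a root edge in each finite component. A \emph{pendant} in a component $K$ is a pair $(x,U)$, where $U$ is a finite component of $K-x$ that is not incident with a root edge. To \emph{split} it, move the edges between $x$ and $U$ from $x$ to a new copy of $x$. First split all pendants. Then split the two-ended components of the result at all their cut vertices. The outcome is $\cG'$, with vertex measure given by \eqref{eq:measure}.

\begin{lem}\label{lem:reduce}
The graphing $\cG'$ is reduced and has the same cycles and circuits as $\cG$. If $\cG'\ne\cG$, then $\cG'$ has finite components.
\end{lem}
\begin{proof}
Splitting pendants neither creates nor destroys cycles or double rays. The edges incident with a pendant set $U$ end up in finite components. Each infinite component of the result arises from a component $K$ of $\cG$ by removing finite graphs attached at single vertices, so it has as many ends as $K$. Thus the circuits are unchanged.

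Two edges that still meet at $x$ lead either into the same component of $K-x$ or into two infinite ones. So they lie on a common cycle or a common double ray. Hence every remaining cut vertex leaves only infinite components. This is what is required, except in two-ended components with cut vertices. In those, cut vertices occur towards both ends by Lemma~\ref{lem:cells}. The second step therefore breaks them into their blocks, which are finite, and it changes no circuit.
\end{proof}

Suppose that an edge set forms a $2$-connected component of both $\cG$ and $\cH$. A \textbf{wall} is a partition of it into two infinite sets, its \emph{sides}, that share exactly two vertices in $\cG$ and exactly two in $\cH$. These are its \emph{boundary pairs}. Every edge of a side lies on a cycle that meets the other side, and hence on a path within its own side that joins the boundary pair. In particular, sides are connected.

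\begin{lem}\label{lem:dichotomy}
Reduced graphings $\cG$ and $\cH$ with the same cycles and cocycles have the same components, as edge sets. Each infinite component either has the same small cuts in both, or is two-ended in both and has a wall.
\end{lem}
\begin{proof}
By (C3), every star of either graphing is a minimal nonempty cocycle, so it lies in one component of the other. Hence the components agree.

Let $G$ and $H$ be the two graphs on an infinite component. They have the same finite cuts by (C1). A component has at least three ends exactly when one of its finite cuts is not a cocycle, so this holds for both or for neither. If it holds, the small cuts are the cocycles, and they agree. So assume that both graphs have at most two ends and are therefore $2$-connected. The small cuts agree if every star of each graph is small in the other.

By symmetry, we may thus assume that some star $S=\delta_G(x)$ equals $\delta_H(A)$ with $A$ and its complement infinite. Every edge of $G-x$ lies on a cycle through $x$, hence on a path of $G-x$ between two neighbors of $x$. So $G-x$ has finitely many blocks. They are also the blocks of $H-S$, and each lies within $A$ or within its complement. Hence two of them are infinite, and some vertex $z$ separates these two in $G-x$.

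Let $F_0$ consist of the edges incident with one infinite component of $G-\{x,z\}$. Both $F_0$ and its complement are infinite. Every edge of $F_0$ lies on an $x$--$z$ path in $F_0$, so the blocks of $F_0$ form a finite chain from $x$ to $z$. Let $F$ be an infinite one. It shares exactly two vertices of $G$ with its complement.

We show the same in $H$, where $F$ is connected because cycles are preserved. If cycles $C$ and $C'$ meet both $F$ and its complement, then $C\cap F$ and $C'\cap F$ are paths of $G$ with the same endpoints. Their sum is a sum of cycles, so they have the same vertices of odd degree in $H$ too. Now let $a$ be any vertex of $H$ incident with both $F$ and its complement. By $2$-connectivity, some path of $H$ joins $a$ to another vertex $b$ of $F$ and has no edge or inner vertex in $F$. Close it to a cycle $C$ by a path in $F$. The odd vertices of $C\cap F$ are $a$ and $b$, so the pair $\{a,b\}$ does not depend on $a$. Thus $F$ and its complement form a wall. In particular, both graphs have two ends.
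\end{proof}

\subsection{Stars and twists}\label{sec:stars}

This subsection involves no measure. Let $G$ and $H$ be infinite connected graphs on the same edge set and with the same small cuts. There is a unique linear bijection $\Phi$ from the finite subsets of $V(G)$ to those of $V(H)$ such that
\[
\delta_G(B)=\delta_H(\Phi(B)).
\]
Vertices $x\in V(G)$ and $y\in V(H)$ are \textbf{matched} if they have the same star, that is, if $\Phi(x)=\{y\}$. If all vertices of $G$ are matched, then $\Phi$ gives an isomorphism that induces the identity on edges.

\begin{lem}\label{lem:ray}
Let $A\subseteq V(H)$ be finite, let $S=\delta_H(A)$, and let $F$ be the set of edges with both $H$-endpoints in $A$. Let $R$ be a ray in $G-S$ whose first edge is in $F$, and let $z$ be the vertex that $R$ reaches by its last edge from $F$. Then the first vertex of $R$ lies in a finite component $U$ of $G-S-z$, and all edges of $G-S$ between $U$ and $z$ belong to $F$.
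\end{lem}
\begin{proof}
Put $B=\Phi^{-1}(A\cap\Phi(z))$. An edge outside $S$ has both of its $H$-endpoints in $A$ or neither, so
\[
\delta_G(B)\setminus S=\delta_H(A\cap\Phi(z))\setminus S=\delta_G(z)\cap F.
\]
The ray contains exactly one edge of this set, the one by which it enters $z$. Since $B$ is finite, the ray lies outside $B$ from $z$ onwards and inside $B$ before $z$. In $G-S$, every edge leaving $B$ thus goes to $z$ and belongs to $F$. Hence $U\subseteq B$, and both assertions follow.
\end{proof}

Now fix a weakly $2$-connected $H$, and call any $G$ as above a \textbf{companion} of $H$.

\begin{lem}\label{lem:companion}
Every companion $G$ of $H$ is weakly $2$-connected.
\end{lem}
\begin{proof}
Suppose that $U$ is a finite component of $G-x$, and let $F$ be the set of edges incident with $U$. Some star $\delta_H(y)=\delta_G(B)$, with $B$ finite, meets both $F$ and its complement. Its intersection with $F$ is $\delta_G(U\cap B)$ if $x\notin B$, and $\delta_G(U\setminus B)$ if $x\in B$. This contradicts (C3) for $\delta_H(y)$.
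\end{proof}

To \textbf{twist} a component $U$ of $G-\{x,z\}$ is to move the edges between $U$ and $x$ from $x$ to $z$, and those between $U$ and $z$ from $z$ to $x$. We say that the twist is \emph{at} $x$ and $z$. Twists preserve cycles.

Let $G$ be a companion and $U$ finite. By Lemma~\ref{lem:companion}, $U$ is adjacent to both $x$ and $z$, so the twisted graph is connected. The twist adds $\delta_G(U)$ to the stars of $x$ and $z$ and changes no other star. Since $\delta_G(U)$ is a sum of unchanged stars, the span of the stars stays the same. So \emph{the twisted graph is again a companion}. The same argument applies to any family of simultaneous twists whose sets $U\cup\{x,z\}$ are finite and disjoint.

\begin{lem}[Twist lemma]\label{lem:twist}
Let $x$ be an unmatched vertex of a companion $G$. Then there are an unmatched vertex $z$ and a finite component $U$ of $G-\{x,z\}$ with $\Phi(U)\subseteq\Phi(x)$. Twisting $U$ replaces $\Phi(x)$ by its proper subset $\Phi(x)\setminus\Phi(U)$.
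\end{lem}
\begin{proof}
Let $A=\Phi(x)$, and define $S$ and $F$ as in Lemma~\ref{lem:ray}. By Lemma~\ref{lem:companion} and (C3), $S=\delta_G(x)$ is a minimal nonempty small cut. We have $|A|\ge2$. If $F$ were empty, the star of a vertex of $A$ would be a smaller cut, so there is an edge $e\in F$. Its component in $G-x$ is infinite, so $e$ is the first edge of a ray in $G-x$.

Lemma~\ref{lem:ray} gives a vertex $z$ and a finite component $U$ of $G-\{x,z\}$ with $\delta_G(U)\subseteq S\cup F$. Every edge leaving $\Phi(U)$ in $H$ therefore has an endpoint in $A$, so $\delta_H(\Phi(U)\setminus A)\subseteq S$. By minimality, $\Phi(U)\setminus A$ is $\emptyset$ or $A$, and so it is empty.

Of the two edges of the ray at $z$, one has both $H$-endpoints in $A$ and the other has none. They do not meet in $H$, so $z$ is unmatched. Finally, the new star of $x$ is $S+\delta_G(U)=\delta_H(A\setminus\Phi(U))$, and $\Phi(U)\neq\emptyset$.
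\end{proof}

Repeating the lemma makes $x$ matched after fewer than $|\Phi(x)|$ twists. All of them are at unmatched vertices, so every matched vertex keeps its star.

\subsection{Proof of measurable Whitney rigidity}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
The graphing $\cG$ is reduced, since a weakly $2$-connected one-ended graph has no cut vertex. By Proposition~\ref{prop:cocycles} and Lemma~\ref{lem:reduce}, Lemma~\ref{lem:dichotomy} applies to $\cG$ and $\cH'$. So $\cH'$ has no finite component, and $\cH'=\cH$. The two-ended components of $\cG$ are strongly $3$-connected and have no walls. Hence every component has the same small cuts in $\cG$ and $\cH$. By Lemma~\ref{lem:twist}, an unmatched vertex would contradict weak $3$-connectivity. So all vertices are matched, and Observation~\ref{obs:iso} finishes the proof.
\end{proof}

\section{Twisting tools for the classification}\label{sec:tools}

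\subsection{Whitney's theorem for finite graphs}\label{sec:finite}

\begin{lem}\label{lem:finite}
Let $P$ and $Q$ be finite $2$-connected graphs on the same set of at least two edges, with the same cycles, and let $e_0$ be an edge. Then $P$ can be turned into a graph with the same stars as $Q$ by finitely many twists of sets that contain no endpoint of $e_0$.
\end{lem}
\begin{proof}
In both graphs replace $e_0$ by two rays, one starting at each of its endpoints, using the same new edges in the same order. The resulting graphs are weakly $2$-connected and have the same cycles and double rays. By (C1) and (C2) they have the same small cuts. All new vertices are matched, so finitely many applications of Lemma~\ref{lem:twist} match the rest. Each twist is at two old vertices and its set $U$ is finite. So $U$ contains no vertex of the two rays, including their starting points. Now put $e_0$ back.
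\end{proof}

\subsection{Matching one vertex}

Twisting to match one vertex can enlarge $\Phi(z)$ for another. To schedule infinitely many twists, we need a bound that holds for all companions at once.

Let $H$ be an infinite component of a reduced graphing, outside the null set of Lemma~\ref{lem:tri}(a). For a nonempty finite edge set $D$, let $\widehat D$ consist of $D$ and all edges incident with a finite component of $H-D-z$ for some vertex $z$.

\begin{lem}\label{lem:hull}
The set $\widehat D$ is finite. If $G$ is a companion of $H$ and $B\subseteq V(G)$ is finite with $\delta_G(B)\subseteq D$, then all edges incident with $B$ lie in $\widehat D$.
\end{lem}
\begin{proof}
By weak $2$-connectivity, each finite component $X$ of a graph $H-D-z$ contains an endpoint of an edge in $D$. Fix such an endpoint $v$, and let $C$ be its component in $H-D$. We show that only finitely many $X$ contain $v$, which is clear if $C$ is finite.

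If $C$ is infinite, we find a finite connected subgraph $T\ni v$ of $C$ that no $X$ contains. Then $v\in X$ forces $z\in T$, which leaves finitely many possibilities. If $H$ has at least three ends, let $T$ contain $|D|$ disjoint trifurcations. This works by Lemma~\ref{lem:tri}(b), as $X$ has at most $|D|+1$ neighbors. Otherwise $H$ is $2$-connected, and we let $T$ contain all vertices of $C$ incident with $D$. If $X$ contained $T$, then $z$ would be the only neighbor in $H$ of the infinite set $C\setminus(X\cup\{z\})$, and so a cut vertex.

For the second assertion, let $e\notin D$ be incident with $B$, so that both of its $G$-endpoints are in $B$. If its component in $H-D$ is finite, then $e\in\widehat D$. Otherwise $e$ is the first edge of a ray in $H-D$. Lemma~\ref{lem:ray}, with $G$ and $H$ exchanged, puts an endpoint of $e$ in a finite component of $H-\delta_G(B)-z$ for some $z$. Hence $e\in\widehat D$.
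\end{proof}

For $y\in V(H)$, put $D_0=\delta_H(y)$ and $D_{i+1}=\widehat{D_i}$, and let $N(y)=D_3$. This finite set depends only on $H$ and $y$.

\begin{prop}\label{prop:match}
Starting from any companion of $H$, one can make $y$ matched by at most $4|N(y)|^2$ twists. Each of them is at two unmatched vertices and twists a finite set all of whose incident edges lie in $N(y)$.
\end{prop}
\begin{proof}
Suppose that $y$ is unmatched, and let $B=\Phi^{-1}(y)$. Since $\{y\}=\sum_{x\in B}\Phi(x)$, some $x\in B$ is unmatched. Lemma~\ref{lem:hull} gives $\delta_G(x)\subseteq D_1$. Applied to $H$ as its own companion, it then shows that all edges incident with $A=\Phi(x)$ lie in $D_2$.

Apply Lemma~\ref{lem:twist} at $x$ until $x$ is matched. Each twisted set $U$ has $\Phi(U)\subseteq A$, so its boundary lies in $D_2$. By Lemma~\ref{lem:hull}, its incident edges lie in $D_3$. This round takes fewer than $|A|$ twists and matches a previously unmatched vertex of $A$. Repeat as long as $y$ is unmatched. The sets $A$ all lie among the at most $2|N(y)|$ endpoints of $N(y)$ in $H$. This bounds both the length of a round and the number of rounds.
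\end{proof}

\section{Classification by measurable Whitney operations}\label{sec:class}

\subsection{Whitney operations for graphings}\label{sec:ops}

These are the operations of \cite[Subsection 5.1]{BTT}. Each acts simultaneously at a Borel family of places. It keeps the edge set and edge measure, and leaves components without a chosen place unchanged.
\begin{itemize}
\item A \textbf{finite split} is given by a Borel set $X_0$ of cut vertices and, for each $x\in X_0$, a finite component cut off by $x$ and disjoint from $X_0$. That component is detached along with a new copy of $x$. A \textbf{finite join} is the inverse of a finite split.
\item A \textbf{$2$-ended split} breaks two-ended components into finite pieces at a Borel set of cut vertices that separate the two ends. A \textbf{$2$-ended join} is its inverse.
\item A \textbf{finite twist} is given by a Borel family of disjoint cut pairs. For each pair it twists a finite component cut off by that pair and containing no vertex of any pair.
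\item A \textbf{$2$-ended twist} is given by a Borel family of disjoint pairs in two-ended components. Each pair separates the two ends, and none separates the vertices of another. For each pair it twists one of the two infinite components.
\end{itemize}
In all our sequences almost every edge changes its endpoints only finitely often, so the resulting graphing is well defined.

\begin{lem}\label{lem:splitjoin}
One can pass from $\cG$ to $\cG'$, and from $\cG'$ to $\cG$, by a locally finite sequence of Whitney operations and one further operation.
\end{lem}
\begin{proof}
The second step in the construction of $\cG'$ is a $2$-ended split, and a $2$-ended join undoes it. For the first step, use Lemma~\ref{lem:color} to color the pendants by positive integers so that the sets $U\cup\{x\}$ of each color are disjoint.

Whichever colors have already been split, splitting one more is a finite split. Indeed, for a pendant $(x,U)$ of that color, any two edges from $x$ to $U$ still lie on a common cycle. So they lead into a single component cut off by $x$, which consists of vertices of $U$ and their copies. Also $x$ keeps an edge that leads towards infinity or towards the root edge, so it is a cut vertex.

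Going forwards, let the $n$th graphing have the colors $\le n$ split. Going backwards, let it have the colors $>n$ split, so that each step is a finite join. Both sequences are locally finite, because there are only finitely many pendants $(x,U)$ for each $x$.
\end{proof}

\subsection{Classification for components with the same small cuts}

\begin{prop}\label{prop:small}
Let $\cG$ and $\cH$ be reduced graphings with the same components, all of them infinite and with the same small cuts in both. Then one locally finite sequence of finite twists turns $\cG$ into a graphing with the same stars as $\cH$.
\end{prop}
\begin{proof}
Call a finite twist \emph{safe} if its sets $U\cup\{x,z\}$ are disjoint and all its vertices $x,z$ are unmatched. Safe twists keep every component a companion, and they do not change the star of a matched vertex. By Lemma~\ref{lem:color}, partition $V(\cH)$ into Borel sets $Y_1,Y_2,\dots$ such that on each $Y_i$ the sets $N(y)$ are disjoint and of equal size. This partition depends only on $\cH$.

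We claim that, for any $i$ and $\eps>0$ and from any stage of the process, finitely many safe twists match all of $Y_i$ except for a set of measure at most $\eps$. For $y\in Y_i$, let $V(y)$ be the set of endpoints of $N(y)$ in the current graphing. The twists that Proposition~\ref{prop:match} provides for $y$ have $U\cup\{x,z\}\subseteq V(y)$. They move only edges of $N(y)$, and both $x$ and $z$ remain incident with such edges. So they change none of the sets $V(y')$ with $y'\in Y_i$.

Partition $Y_i$ into Borel sets $Y_{i1},Y_{i2},\dots$ on each of which the sets $V(y)$ are disjoint. The sequences for different $y\in Y_{i1}$ have bounded length and involve the stars of disjoint sets of vertices. Running them in parallel matches $Y_{i1}$ by finitely many safe twists. Apply Proposition~\ref{prop:match} to the new graphing to match $Y_{i2}$ in the same way, and continue. Finitely many of the $Y_{ij}$ cover $Y_i$ up to measure $\eps$, which proves the claim.

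For $n=1,2,\dots$, apply the claim to $Y_1,\dots,Y_n$ with $\eps=1/n$. In the resulting sequence almost every vertex of $\cH$ is eventually matched. Let $E_t$ be the set of edges with an unmatched $\cH$-endpoint after $t$ operations, so that $\eta(E_t)\to0$. An edge outside $E_t$ has two matched endpoints in the current graphing and never moves again. By \eqref{eq:measure}, the unmatched vertices of the current graphing have measure at most $2\eta(E_t)$. So almost every vertex of $\cG$ is eventually matched and takes part in no later twist. The sequence is therefore locally finite, and its result has the same stars as $\cH$.
\end{proof}

\subsection{Classification for finite components and components with walls}\label{sec:walls}

\begin{prop}\label{prop:walls}
Let $\cG$ and $\cH$ be reduced graphings with the same cycles and components. Suppose that each component is finite, or is two-ended and has a wall. Then finitely many locally finite sequences of twists turn $\cG$ into a graphing with the same stars as $\cH$.
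\end{prop}
\begin{proof}
In each finite component with more than one edge, choose a sequence of twists by Lemma~\ref{lem:finite}. A twist at two vertices that do not form a cut pair only exchanges their names and can be omitted. Let the $t$th operation perform the $t$th twist in every component. It remains to treat the components with walls.

\medskip\noindent\textbf{Pieces.}
For each wall choose a path in $\cG$ that joins its boundary pair. By Lemma~\ref{lem:color}, there is a Borel family of walls, represented in every component, for which these paths are vertex-disjoint and the boundary pairs in $\cH$ are disjoint too. In $\cG$, the boundary pair of each chosen wall then lies strictly on one side of every other chosen wall of its component. As sides are connected, the chosen walls are nested. Each side contains exactly one end, so the walls are linearly ordered, and by Lemma~\ref{lem:cells} they continue in both directions. They therefore cut the component into finite edge sets, the \emph{pieces}, arranged like the integers.

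The \emph{torso} of a piece, in $\cG$ or in $\cH$, is obtained by adding two virtual edges that join the boundary pairs of its two walls. These two edges are disjoint. The cycles of the torso arise from the cycles that meet the piece, by replacing each nonempty part beyond a wall with the corresponding virtual edge. This description is the same for $\cG$ and $\cH$. So the two torsos have the same cycles, and they are $2$-connected.

\medskip\noindent\textbf{Twisting the torsos.}
Let $e_0,e_1$ be the virtual edges of a piece. Lemma~\ref{lem:finite} gives twists that turn its torso in $\cG$ into one with the same stars as its torso in $\cH$. Consider one of them, which twists a set $U$ at $x$ and $z$. The set $U$ contains no endpoint of $e_0$. If it contains no endpoint of $e_1$ either, it is a finite component cut off by $\{x,z\}$ in the graphing, and we twist it there. Otherwise, add to $U$ all vertices beyond the wall of $e_1$ other than $x$ and $z$. This gives an infinite component cut off by $\{x,z\}$ that contains just one end, and we twist that. In both cases the torso changes as required, and all other torsos are unchanged up to the names of vertices.

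Color the pieces in a Borel way with three colors so that consecutive pieces differ, and treat one color at a time. Between two pieces of the current color lies a piece of another color. Its virtual edges are disjoint, since this holds both before and after its own treatment. So the pieces of the current color keep disjoint vertex sets, and a pair of vertices in one of them does not separate a pair in another. Their $t$th twists can thus be performed together, by one finite twist followed by one $2$-ended twist. Each vertex lies in at most one of these pieces, so each color needs one locally finite sequence.

\medskip\noindent\textbf{Gluing.}
Every torso now has an isomorphism to its counterpart in $\cH$ that fixes all edges, including the virtual ones. At each wall, the isomorphisms of the two adjacent torsos either agree on the boundary pair $\{x,z\}$ or differ by exchanging $x$ and $z$. Wherever they differ, twist all components cut off by $\{x,z\}$ on one side of the wall. One of these is infinite. The finitely many others are finite and contain no boundary vertex of another chosen wall. The boundary pairs are disjoint, so this takes one more locally finite sequence. Afterwards the isomorphisms agree at every wall and combine to an isomorphism of the component.
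\end{proof}

\subsection{Proof of the measurable Whitney $2$-isomorphism theorem}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
By Proposition~\ref{prop:cocycles} and Lemma~\ref{lem:reduce}, the reduced graphings $\cG'$ and $\cH'$ have the same cycles and cocycles. Lemma~\ref{lem:dichotomy} divides their common components into two Borel parts, one covered by Proposition~\ref{prop:small} and the other by Proposition~\ref{prop:walls}. So finitely many locally finite sequences of twists turn $\cG'$ into a graphing with the same stars as $\cH'$. By Observation~\ref{obs:iso}, we may identify that graphing with $\cH'$ without changing the names of edges. Lemma~\ref{lem:splitjoin} supplies the operations from $\cG$ to $\cG'$ and from $\cH'$ to $\cH$. Every step is the identity on $E$, so the composition implements $\varphi$.
\end{proof}

\begin{thebibliography}{BBLT24}

\bibitem[Ada90]{Ada} S.~Adams. Trees and amenable equivalence relations. \emph{Ergodic Theory Dynam. Systems} 10 (1990), 1--14.

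\bibitem[BBLT24]{BBLT} K.~Bérczi, M.~Borbényi, L.~Lovász and L.~M.~Tóth. Cycle matroids of graphings: from convergence to duality. arXiv:2406.08945.

\bibitem[BD11]{BD} H.~Bruhn and R.~Diestel. Infinite matroids in graphs. \emph{Discrete Math.} 311 (2011), 1461--1471.

\bibitem[BK89]{BK} R.~M.~Burton and M.~Keane. Density and uniqueness in percolation. \emph{Comm. Math. Phys.} 121 (1989), 501--505.

\bibitem[BTT26]{BTT} M.~Borbényi, G.~Terlov and L.~M.~Tóth. Whitney's 2-isomorphism theorem for graphings. arXiv:2605.16152.

\bibitem[DSS95]{DSS} C.~Droms, B.~Servatius and H.~Servatius. The structure of locally finite two-connected graphs. \emph{Electron. J. Combin.} 2 (1995), R17.

\bibitem[Hig69]{Hig} D.~A.~Higgs. Infinite graphs and matroids. In \emph{Recent Progress in Combinatorics}, Academic Press, 1969, 245--253.

\bibitem[KST99]{KST} A.~S.~Kechris, S.~Solecki and S.~Todorcevic. Borel chromatic numbers. \emph{Adv. Math.} 141 (1999), 1--44.

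\bibitem[Lov23]{Lov} L.~Lovász. The matroid of a graphing. arXiv:2311.03868.

\bibitem[Tho82]{Tho} C.~Thomassen. Duality of infinite graphs. \emph{J. Combin. Theory Ser. B} 33 (1982), 137--160.

\bibitem[Tru80]{Tru} K.~Truemper. On Whitney's 2-isomorphism theorem for graphs. \emph{J. Graph Theory} 4 (1980), 43--49.

\bibitem[Tut65]{Tut65} W.~T.~Tutte. Lectures on matroids. \emph{J. Res. Nat. Bur. Standards} 69B (1965), 1--47.

\bibitem[Tut66]{Tut66} W.~T.~Tutte. \emph{Connectivity in Graphs}. University of Toronto Press, 1966.

\bibitem[Wag85]{Wag} D.~K.~Wagner. On theorems of Whitney and Tutte. \emph{Discrete Math.} 57 (1985), 147--154.

\bibitem[Whi33]{Whi} H.~Whitney. 2-isomorphic graphs. \emph{Amer. J. Math.} 55 (1933), 245--254.

\end{thebibliography}

\end{document}
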